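\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{Choquard equations under the Berestycki--Lions assumptions with no condition on the gradient of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem
$$
-\ep^2\Delta u+V(x)u=\ep^{-\alpha}(I_\alpha*F(u))f(u),\qquad u\in H^1(\R^N),
$$
where $N\ge3$, $\alpha\in(0,N)$ and $f=F'$ satisfies the Berestycki--Lions assumptions. Tang and Chen found least energy solutions under conditions such as $\nabla V\cdot x\le\theta\alpha V$ with $\theta<1$. For $\alpha>1$ we obtain a nontrivial solution for every $\ep>0$ and every continuous potential $V\ge0$ lying below its positive limit at infinity, with no further hypothesis. If $f\ge0$ on $[0,\infty)$, this holds for all $\alpha$, and there is a solution of least energy among the nonnegative ones. For least energy among all solutions, a gradient condition cannot be omitted, and the optimal constant is $\theta=1$: for each $\theta>1$ the energies of solutions may be unbounded below.
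\end{abstract}

\section{Introduction}

This paper concerns the Choquard equation
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\ep^2\Delta u+V(x)u=\ep^{-\alpha}(I_\alpha*F(u))f(u), & x\in\R^N;\\
u\in H^1(\R^N).
\end{array}\right.
\end{equation}
Here $\ep>0$, $N\ge3$, $\alpha\in(0,N)$, $I_\alpha(x)=A_{N,\alpha}|x|^{\alpha-N}$ is the Riesz kernel, and $F(t)=\int_0^tf(s)\,ds$. The standing assumptions are:
\begin{itemize}
\item[(V1)] $V\in C(\R^N,[0,\infty))$ and $V(x)\to V_\infty\in(0,\infty)$ as $|x|\to\infty$;
\item[(F1)] $f\in C(\R,\R)$ and $|tf(t)|\le C\big(|t|^{(N+\alpha)/N}+|t|^{(N+\alpha)/(N-2)}\big)$;
\item[(F2)] $F(t)=o(|t|^{(N+\alpha)/N})$ at $0$, and $F(t)=o(|t|^{(N+\alpha)/(N-2)})$ at infinity;
\item[(F3)] $F(s_0)\ne0$ for some $s_0>0$.
\end{itemize}
A \emph{least energy solution} is a minimizer of
$$
\I^\ep(u)=\frac12\int_{\R^N}\big(\ep^2|\nabla u|^2+Vu^2\big)-\frac{\ep^{-\alpha}}2\int_{\R^N}(I_\alpha*F(u))F(u)
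$$
on the set $\mathcal K^\ep$ of nontrivial solutions of \eqref{P}.

Conditions (F1)--(F3) are the nonlocal form of those of Berestycki and Lions \cite{BL}. They are due to Moroz and Van Schaftingen \cite{MS}, who obtained a least energy solution for constant $V$. For variable $V$, compactness is usually recovered from one of the conditions
\begin{itemize}
\item[(V2)] $V\le V_\infty$ in $\R^N$;
\item[(V3)] $\inf V<V_\infty$,
\end{itemize}
the second being used for small $\ep$. For a pure power nothing more is needed; see \cite{Li} and the account in \cite{MPS}. For general $f$ the difficulty is to bound Palais--Smale sequences. This is normally done with the Poho\v zaev identity, which brings in $\nabla V\cdot x$. See \cite{AP,JT} for local equations and \cite{Ma} for a recent nonlocal instance.

The closest earlier work is that of Tang and Chen \cite{TC}. Under (V1) and (F1)--(F3) they found a least energy solution in two cases, with $\theta<1$ in both:
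\begin{itemize}
\item[(a)] $\ep=1$, (V2) holds, and $\nabla V\cdot x$ is at most $(N-2)^2/(2|x|^2)$ in a ball about $0$ and at most $\theta\alpha V$ outside it \cite[Theorem 1.6]{TC};
\item[(b)] $\ep$ is small, $V>0$, (V3) holds, and $\nabla V\cdot x\le\theta\alpha V$ in $\R^N$ \cite[Theorem 1.9]{TC}.
\end{itemize}
Concentrating solutions have been constructed without gradient conditions by Yang, Zhang and Zhang \cite{YZZ} and by Cingolani and Tanaka \cite{CT}. These results need $\ep$ to be small, and they assume more on $f$, namely $f(t)=o(t)$ at $0$ and $f>0$ on $(0,\infty)$ respectively.

We ask whether the conditions on $\nabla V$ are necessary. Our first result removes them from the existence statement, for every $\ep$.

\begin{theorem}\label{t1}
Assume {\rm (V1), (V2), (F1)--(F3)} and one of the following:
\begin{itemize}
\item[\rm(i)] $\alpha>1$;
\item[\rm(ii)] $F$ is monotone on some interval $[0,s_0]$ with $F(s_0)\ne0$;
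\item[\rm(iii)] $V\in C^1$ and $\limsup_{|x|\to\infty}\nabla V\cdot x<\alpha V_\infty$.
\end{itemize}
Then \eqref{P} has a nontrivial nonnegative solution for every $\ep>0$.
\end{theorem}

\begin{remark}
Case {\rm(i)} contains the Newtonian case $\alpha=2$. It allows nowhere differentiable potentials, and nonlinearities such as $F(t)=t^4e^{-t^2}\sin(1/t)$. For $\alpha\le1$ we do not know whether a solution exists when {\rm(ii)} and {\rm(iii)} both fail. Note that {\rm(ii)} fails only if $f$ changes sign in every right neighbourhood of $\inf\{t>0:F(t)\neq0\}$.
\end{remark}

\begin{theorem}\label{t2}
Assume {\rm (V1), (F1)--(F3)} and $f\ge0$ on $[0,\infty)$. Then $\I^\ep$ attains its infimum on $\{u\in\mathcal K^\ep:u\ge0\}$ for all $\ep>0$ if {\rm(V2)} holds, and for all small $\ep>0$ if {\rm(V3)} holds.
\end{theorem}

In the second part of the paper we minimize over all of $\mathcal K^\ep$. One might now expect (a) and (b) to hold with no gradient condition. They do not, and the next two theorems give the exact range of $\theta$.

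\begin{theorem}\label{t3}
Assume {\rm (V1), (F1)--(F3)} and
\begin{itemize}
\item[\rm(V4)] $V\in C^1$, $\ \limsup_{|x|\to\infty}\nabla V\cdot x<\alpha V_\infty$, \ and \ $\displaystyle\nabla V\cdot x\le\alpha V+\frac{(2+\alpha)(N-2)^2\ep^2}{4|x|^2}$ for $x\ne0$.
\end{itemize}
Then \eqref{P} has a least energy solution if {\rm(V2)} holds, or if {\rm(V3)} holds and $\ep$ is small.
\end{theorem}

\begin{theorem}\label{t4}
Let $N\ge3$, $\alpha\in(0,N)$ and $\theta>1$. There are a smooth positive radial $V$, constant outside a ball, satisfying {\rm(V1)--(V3)} and $0\le\nabla V\cdot x\le\theta\alpha V$, and an odd $f$ satisfying {\rm(F1)--(F3)} and $f\ge0$ on $[0,\infty)$, such that
$$
\inf_{\mathcal K^\ep}\I^\ep=-\infty\qquad\text{for every rational }\ep\in(0,1].
$$
\end{theorem}

\begin{remark}
Theorem \ref{t3} contains {\rm(a)} and {\rm(b)}, and admits $\theta=1$ on bounded sets. By Theorem \ref{t4}, the coefficient of $V$ in {\rm(V4)} cannot be increased, and the restriction to nonnegative solutions in Theorem \ref{t2} cannot be dropped.
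\end{remark}

For Theorem \ref{t2} we replace dilations by a deformation which increases $u$ pointwise, built from the rising sun lemma of Riesz \cite{Ri}. It gives a Poho\v zaev inequality in which $V$ is not differentiated. The nonlocal term is treated by moving pairs of segments, as in continuous Steiner symmetrization \cite{Br,CHVY}. Bounded Palais--Smale sequences come from an alternative in the spirit of Schechter \cite{Sc}.

That deformation requires $f\ge0$. For Theorem \ref{t1}(i) we instead cut off $f$ at suitable zeros. If no solution exists, the alternative produces supersolutions which are almost extremal for an inequality of Hardy--Littlewood--Sobolev (HLS) type. We exclude them by a stability estimate. For Theorem \ref{t4} we build $f$ inductively, together with radial solutions that have a tall core and a long oscillating tail.

We use the following notation.

$\spadesuit$ $p=1+\alpha/N\in(1,2)$, $q=2/p$, $\jb{x}=(1+|x|^2)^{1/2}$ and $u_t(x)=u(x/t)$.

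$\spadesuit$ $\|\cdot\|_s$ is the $L^s$ norm, and $s'$ is the conjugate of an exponent $s$. Integrals with no domain are over $\R^N$. The positive constants $c,C$ may change from line to line.

$\spadesuit$ $\D(\rho,\sigma)=\int(I_\alpha*\rho)\sigma$ and $\D(\rho)=\D(\rho,\rho)$. This form is bounded on $L^q$ by the HLS inequality, and nonnegative because $I_\alpha=I_{\alpha/2}*I_{\alpha/2}$.

Section 2 contains the variational tools and the proof of Theorem \ref{t2}. Theorem \ref{t1} is proved in Section 3, and Theorems \ref{t3} and \ref{t4} in Section 4.

\section{Nonnegative ground state solutions for \eqref{P}}

The substitution $u\mapsto u(\ep\,\cdot/\sqrt{V_\infty})$ replaces $V$ by $V(\ep\,\cdot/\sqrt{V_\infty})/V_\infty$. It multiplies $f$ by a constant independent of $\ep$, and the energy by a positive constant. We therefore take $\ep=V_\infty=1$ and assume (V1) and (F1)--(F3). The norm $\|u\|^2=\int(|\nabla u|^2+Vu^2)$ is equivalent to $\|u\|_{H^1}^2=\int(|\nabla u|^2+u^2)$. For $\lambda\in[1,2]$ put
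$$
\I_\lambda(u)=\tfrac12\|u\|^2-\tfrac\lambda2\D(F(u)),\qquad
\I_\lambda^\infty(u)=\tfrac12\|u\|_{H^1}^2-\tfrac\lambda2\D(F(u)).
$$
We omit the index when $\lambda=1$. By \cite{MS} (see also \cite[Corollary 1.2 and Theorem 1.3]{TC}), the infimum $m^\infty$ of $\I^\infty$ over its nonzero critical points is positive and attained, and
\begin{equation}\label{mp}
m^\infty\le\max_{t>0}\I^\infty(u_t)\qquad\text{whenever }\D(F(u))>0 .
\end{equation}
Applied to $f$ or to $f1_{[0,\infty)}$, this result covers Theorems \ref{t1}, \ref{t2} and \ref{t3} when $V\equiv1$. So we assume $V\not\equiv1$.

\begin{lemma}\label{reg}
Let $\I_\lambda'(u)=0$ and $\Phi=I_\alpha*F(u)$. Then $u\in C^1\cap W^{2,s}_{\rm loc}$ for all $s<\infty$, $u$ vanishes at infinity, and $\Phi$ is bounded and continuous. If $V\in C^1$ and $\nabla V\cdot x$ is bounded above, then
\begin{equation}\label{Q}
2(N+\alpha)\I_\lambda(u)=Q(u):=(2+\alpha)\|\nabla u\|_2^2+\int(\alpha V-\nabla V\cdot x)u^2 .
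\end{equation}
\end{lemma}

\begin{proof}
We use regularity lifting as in \cite{CL}. Let $P=\frac{N+\alpha}{N-2}$, $\Omega=\{|u|>L\}$, $U=|u|1_\Omega$ and $H=U^{P-1}$. Then $\|H\|_{2N/(\alpha+2)}\to0$ as $L\to\infty$. Also $|f(u)|\le CH+C_L$ and $|\Phi|\le CI_\alpha*(HU)+C_L$. If $G$ is the Green function of $-\Delta+1$, it follows that $U\le TU+g$, where
$$
T\varphi=C\,G*[H\,I_\alpha*(H\varphi)],\qquad g=C_L1_\Omega\,G*[1+H+|u|+I_\alpha*(HU)].
$$
Fix $s$ slightly larger than $2^*$. Then $g\in L^{2^*}\cap L^s$. By the HLS and H\"older inequalities, $T$ is a contraction on both spaces for large $L$. Hence $U\le\sum_jT^jg\in L^s$.

Each step of the usual bootstrap now lowers $1/s$ by any amount less than
$$
\min\Big\{\frac{\alpha+2}N-\frac{2P-2}s,\ \frac2N-\frac{P-2}s,\ \frac2N\Big\},
$$
which stays bounded away from zero. So $u\in L^\infty$, and the stated regularity follows. Testing with cut-offs of $x\cdot\nabla u$, as in \cite[Theorem 3]{MS} and \cite[Lemma 3.2]{TC}, gives
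$$
(N-2)\|\nabla u\|_2^2+\int(NV+\nabla V\cdot x)u^2=(N+\alpha)\lambda\D(F(u)),
$$
which is equivalent to \eqref{Q}.
\end{proof}

\begin{lemma}\label{split}
Let $\{u_n\}$ be bounded with $\I_\lambda'(u_n)\to0$. There are a critical point $w^0$ of $\I_\lambda$ and $l\ge0$ nonzero critical points $w^1,\dots,w^l$ of $\I^\infty_\lambda$ such that, along a subsequence,
\begin{equation}\label{dec}
\lim\|u_n\|^2\ge\|w^0\|^2+\sum_{j=1}^l\|w^j\|_{H^1}^2,\qquad \lim\D(F(u_n))=\sum_{j=0}^l\D(F(w^j)).
\end{equation}
If $\lambda=1$, $\inf\|u_n\|>0$ and $\I(u_n)\to d<m^\infty$, then $w^0\neq0$ and $\I(w^0)\le d$.
\end{lemma}

\begin{proof}
Weak limits of $u_n$ are critical for $\I_\lambda$, and those of $u_n(\cdot+y_n)$ with $|y_n|\to\infty$ are critical for $\I_\lambda^\infty$; see the proof of \cite[Proposition 2.2]{MS}. Starting with $y_n^0=0$, extract mutually divergent sequences $y_n^j$ with $u_n(\cdot+y_n^j)\rightharpoonup w^j$, where $w^j\ne0$ for $j\ge1$. Lower semicontinuity on disjoint balls gives the inequality in \eqref{dec}. By (F1), nonzero critical points are bounded away from $0$, so the extraction stops. Lions' lemma \cite{Li} then gives $u_n-\sum_jw^j(\cdot-y^j_n)\to0$ in $L^s$ for $2<s<2^*$.

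By (F2), $|F(t)|^q\le\tau(t^2+|t|^{2^*})+C_\tau|t|^s$ for every $\tau>0$. Use Vitali's theorem on large balls about the $y_n^j$, and this bound outside them. We get $F(u_n)-\sum_jF(w^j(\cdot-y_n^j))\to0$ in $L^q$, which completes \eqref{dec}.

If all the $w^j$ vanish, then $\|u_n\|^2=\lambda\D(F(u_n),f(u_n)u_n)+o(1)\to0$. Since \eqref{dec} gives $d\ge\I(w^0)+lm^\infty$, the last assertion follows.
\end{proof}

\begin{lemma}\label{alt}
Let $0<a<b$ and $0<M_0\le M$. Suppose that $\I\ge a$ on $\{\|u\|^2=M_0\}$, and that the path component of $0$ in $\{\I<b\}$ is unbounded. Then there is a bounded sequence with $\I(u_n)\le b$ such that either
\begin{itemize}
\item[\rm(A)] $\I'(u_n)\to0$ and $\inf\I(u_n)>0$; or
\item[\rm(B)] $M\le\|u_n\|^2\le M+5(b-a)$ and $\I'_\lambda(u_n)\to0$ for some $\lambda\in[1,2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $a_1\in(0,a)$ and $g\in C^1$ with $g=0$ on $[0,M]$, $0\le g'\le\frac14$ and $g(M+5(b-a))>b-a_1$. Put $J(u)=\I(u)-g(\|u\|^2)$. The closed set $Z=\{\I\le b,\ J\ge a_1\}$ lies in $\{0<\|u\|^2<M+5(b-a)\}$. Take a path in $\{\I<b\}$ from $0$ to a point with $\|u\|^2>M+5(b-a)$.

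Suppose that for some $\delta>0$ the segment $[\nabla\I(u),\nabla J(u)]$ is at distance more than $\delta$ from $0$ for all $u\in Z$. At each such $u$ there is a unit direction in which both functionals have derivative less than $-\delta$. A partition of unity gives a bounded, locally Lipschitz vector field vanishing at the ends of the path. Along its flow $\I$ and $J$ do not increase, and $J$ decreases at rate at least $\delta$ on $Z$. In finite time the flow moves the path into $\{J<a_1\}$. This is impossible, because the path still meets $\{\|u\|^2=M_0\}$, where $J\ge a$.

Hence there are $u_n\in Z$ and $0\le\mu_n\le2g'(\|u_n\|^2)\le\frac12$ with $\nabla\I(u_n)-\mu_nu_n\to0$. If $\|u_n\|^2\le M$ along a subsequence, we have (A). Otherwise a subsequence satisfies (B) with $\lambda=(1-\lim\mu_n)^{-1}$.
\end{proof}

\begin{lemma}\label{level}
Suppose that the original problem satisfies {\rm(V2)}, or satisfies {\rm(V3)} with $\ep$ small. Then:
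\begin{itemize}
\item[\rm(i)] for some $b<m^\infty$, the path component of $0$ in $\{\I<b\}$ is unbounded;
\item[\rm(ii)] there is a least energy solution, provided that for some $c,C>0$
\begin{equation}\label{apriori}
\I_\lambda(u)\ge c\|u\|^2-C\qquad\text{whenever }\lambda\in[1,2]\text{ and }\I_\lambda'(u)=0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\omega$ be a critical point of $\I^\infty$ at level $m^\infty$. By the Poho\v zaev identity, $\I^\infty(\omega_t)<m^\infty$ for $t\ne1$. The curve $t\mapsto\omega_t(\cdot-y)$, $t\ge0$, starts at $0$ and is unbounded. On it $\I<0$ for $t\ge T$, where $T$ depends only on $\omega$ and $\sup V$.

Under (V2), choose $y$ with $\int(1-V)\omega(\cdot-y)^2>0$. Under (V3), let $y$ be the image, under the rescaling, of a point $x_0$ with $V(x_0)<V_\infty$. Then $V(y+\cdot)$ tends locally uniformly to a constant less than $1$ as $\ep\to0$. In both cases the maximum of $\I$ on the curve is less than $m^\infty$.

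(ii) By (F1), $\I$ has a positive lower bound on a small sphere, so Lemma \ref{alt} applies with any large $M$. We may assume $c\le\alpha/(2N+2\alpha)$. In case (B), \eqref{dec}, \eqref{apriori} and \eqref{Q} for $V\equiv1$ give $b\ge\lim\I_\lambda(u_n)\ge cM-C$. This is false for large $M$. So (A) holds, and Lemma \ref{split} gives a nontrivial solution with energy less than $m^\infty$. A minimizing sequence of nontrivial solutions is bounded by \eqref{apriori}, and it stays away from $0$. A second application of Lemma \ref{split} finishes the proof.
\end{proof}

In the next two lemmas $f\ge0$ on $[0,\infty)$ and $f=0$ on $(-\infty,0]$. Testing with $u^-$ shows that all critical points are then nonnegative. For a unit vector $e$ put $V_e(x)=\sup_{s\in\R}V(x+se)$, and let $\overline V(x)$ be the mean of $V_e(x)$ over $e$. The proportion of lines through $x$ which meet a fixed ball tends to $0$ as $|x|\to\infty$. Thus $\overline V$ is bounded and tends to $1$ at infinity.

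\begin{lemma}\label{sun}
If $\I_\lambda'(u)=0$, then $\displaystyle p\lambda\D(F(u))\le\int\big(|\nabla u|^2+\overline Vu^2\big)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.} Fix $e$ and $t>1$. For a bounded open set $E$ let
$$
E^t=\Big\{x:\ t\int_0^r1_E(x-se)\,ds>r\ \text{ for some }r>0\Big\}.
$$
This is an open set containing $E$. The operation is monotone, and it commutes with translations and increasing unions. On a line parallel to $e$, apply the rising sun lemma to $s\mapsto t|E\cap(-\infty,s)|-s$. It shows that $E$ fills exactly the fraction $1/t$ of each component of $E^t$ on that line.

For continuous $w\ge0$ vanishing at infinity, define $w^t\ge w$ by $\{w^t>s\}=\{w>s\}^t$. Then $\int(w^t)^2=t\int w^2$ on each line parallel to $e$. Since $E^t\cap\tilde E^t\supset(E\cap\tilde E)^t$, the layer cake formula gives $\int w^t\tilde w^t\ge t\int w\tilde w$. Hence $\|w^t-\tilde w^t\|_2^2\le t\|w-\tilde w\|_2^2$. Applying this to translates of $u$, we get $u^t\in H^1$ and $\|\nabla u^t\|_2^2\le t\|\nabla u\|_2^2$.

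Test the equation with $u^t-u\ge0$. As $V\le V_e$ and $V_e$ is constant on each line, the Cauchy--Schwarz inequality gives
\begin{equation}\label{test}
\lambda\int\Phi f(u)(u^t-u)\le(\sqrt t-1)\int\big(|\nabla u|^2+V_eu^2\big),\qquad\Phi=I_\alpha*F(u)\ge0 .
\end{equation}

\emph{Step 2: the limit $t\downarrow1$.} Let $u(x)>0$ and $\partial_eu(x)<0$. On its line, $x$ is the right endpoint of a component of $\{u>u(x)\}$, of length $\ell(x)$ say. Fix $0<r<\ell(x)$. For small $\tau>0$ we have $u(x-se)>u(x)+\tau$ whenever $d<s<r$, where $d=(1+o(1))\tau/|\partial_eu(x)|$. So $u^t(x)>u(x)+\tau$ if $t(r-d)>r$. It follows that
$$
\liminf_{t\downarrow1}\frac{u^t(x)-u(x)}{t-1}\ge\ell(x)|\partial_eu(x)| .
$$
Apply Fatou's lemma in \eqref{test}, and then the area formula and Sard's theorem on each line. Adding the results for $e$ and $-e$, we obtain
\begin{equation}\label{chord}
\lambda\int_0^\infty f(s)\int_{e^\perp}\sum_J|J|\big(\Phi(a_J)+\Phi(b_J)\big)\,dx'\,ds\le\int\big(|\nabla u|^2+V_eu^2\big).
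\end{equation}
Here $J=(a_J,b_J)$ runs over the components of $\{u>s\}\cap(x'+\R e)$.

\emph{Step 3: pairs of segments.} Insert $F(u)=\int_0^\infty f(s)1_{\{u>s\}}ds$ in $\Phi$. The left side of \eqref{chord} becomes a superposition, with nonnegative weights, over pairs of segments $J,\tilde J$ on distinct lines. For such a pair let $z$ be the difference of the midpoints in the direction $e$. Let $k$ be $I_\alpha$ as a function of the displacement along $e$, and put
$$
K(t,z)=\int_{-t|J|/2}^{t|J|/2}\int_{-t|\tilde J|/2}^{t|\tilde J|/2}k(z+y-\tilde y)\,d\tilde y\,dy .
$$
After symmetrization in $J$ and $\tilde J$, the pair contributes $\partial_tK(1,z)$. A convolution of symmetric decreasing functions is symmetric decreasing, so $z\partial_zK\le0$. Therefore
$$
\partial_tK(1,z)\ge\frac d{dt}\Big|_{t=1}K(t,tz)=\int_J\int_{\tilde J}\Big(2-(N-\alpha)\frac{((x-y)\cdot e)^2}{|x-y|^2}\Big)I_\alpha(x-y)\,dy\,dx .
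$$
Reassemble the segments into $F(u(x))F(u(y))$ and average over $e$. The mean of the bracket is $2-(N-\alpha)/N=p$.
\end{proof}

\begin{lemma}\label{local}
There is $C$ such that $\int_{B_1(y)}u\le C$ whenever $y\in\R^N$, $\lambda\in[1,2]$ and $\I'_\lambda(u)=0$.
\end{lemma}

\begin{proof}
We use the sliding method \cite{BN}. Choose $0<s_1<s_2$ with $f>0$ on $[s_1,s_2]$, and $\mu>0$ with $\mu^2>\sup V$. For large $L$ there is a nonincreasing $\omega\in C^2(\R)$ such that $\omega=s_2$ on $(-\infty,0]$ and $\omega(r)=e^{\mu(L-r)}-1$ wherever $\omega\le s_1$. Put $w(x)=\omega(|x|-R)$. For large $R$,
\begin{equation}\label{sub}
-\Delta w+(\sup V)w<(I_\alpha*F(w))f(w)\qquad\text{on }\{w\ge0\}=\overline B_{R+L}.
\end{equation}
Indeed, the left side is negative where $0\le w\le s_1$. Where $w\ge s_1$ it is bounded, while the right side is at least $cR^\alpha$.

The set $Y$ of those $y$ for which $u>w(\cdot-y)$ in $\R^N$ is open. It is also closed. Otherwise some difference $u-w(\cdot-y)\ge0$ vanishes at a point. By \eqref{sub}, continuity and the monotonicity of $F$, this difference is strictly superharmonic near that point, which is absurd. As $u$ vanishes at infinity, $Y\ne\R^N$, and so $Y=\emptyset$.

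Thus $\inf u\le s_2$ on every ball of radius $R+L$. Since $-\Delta u+(\sup V)u\ge0$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Replace $f$ by $f1_{[0,\infty)}$. The solutions of the new problem are exactly the nonnegative solutions of the old one. By Lemma \ref{local} and interpolation, critical points of $\I_\lambda$ satisfy $\int_{B_R}u^2\le\tau\|\nabla u\|_2^2+C_{R,\tau}$ for all $R,\tau>0$. Since $\overline V-V\to0$ at infinity, Lemma \ref{sun} gives
$$
p\lambda\D(F(u))\le(1+\tau)\|u\|^2+C_\tau\qquad\text{for every }\tau>0.
$$
Taking $1+\tau<p$ gives \eqref{apriori}, and Lemma \ref{level} applies.
\end{proof}

\section{Solutions for \eqref{P} with a general nonlinearity}

The first two lemmas concern functions $G\in C^1([0,\infty))$ with $\sup_{t>0}|G(t)|/t^p=1$. No bound on $G'$ is assumed. Let
$$
S(G)=\sup\{\D(G(u)):u\ge0,\ \|u\|_2=1\}.
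$$
By dilation, $\D(G(u))\le S(G)\|u\|_2^{2p}$ for all $u\ge0$. Testing with multiples of $1_{B_1}$, and using the HLS inequality, we get $c\le S(G)\le C$ with constants depending only on $N$ and $\alpha$. The normalization of $G$ and the quantities $S(G)$, $\|u\|_2$, $\D(G(u))$ are invariant under
\begin{equation}\label{group}
u\mapsto r^{N/2}u(y+r\,\cdot),\qquad G\mapsto\pm r^{Np/2}G(r^{-N/2}\,\cdot).
\end{equation}

Let $\rho^*$ denote the symmetric decreasing rearrangement of $\rho$. Suppose that $u\ge0$ is bounded and $\rho=G(u)\ge0$. The function $T(\sigma)=\min\{t\ge0:G(t)=\sigma\}$ is nondecreasing on $[0,\sup\rho]$, and $T(\rho)\le u$. So $\tilde u=T(\rho^*)$ is radial and nonincreasing, and
\begin{equation}\label{rearr}
G(\tilde u)=\rho^*,\qquad\|\tilde u\|_2\le\|u\|_2,\qquad\|\tilde u\|_\infty\le\|u\|_\infty .
\end{equation}

\begin{lemma}\label{shape}
Let $\alpha>1$ and $0<\delta_n\to0$. Suppose that $u_n\ge0$, $\|u_n\|_2=1$ and $\D(G_n(u_n))\ge(1-\delta_n)S(G_n)$. After passing to a subsequence and applying transformations \eqref{group}, there are $K>0$ and sets $E_n$ such that
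$$
\int_{E_n}u_n^2\le C\delta_n,\qquad u_n\le K\jb x^{-N}\ \text{ outside }E_n .
$$
Moreover $\Psi_n=I_\alpha*(G_n(u_n)1_{E_n^c})$ satisfies, uniformly in $\R^N$,
\begin{equation}\label{star}
0<\Psi_n\le C,\qquad|x||\nabla\Psi_n|\le C\Psi_n,\qquad x\cdot\nabla\Psi_n\le o(1)\Psi_n .
\end{equation}
\end{lemma}

\begin{proof}
We drop $n$ where possible. For a set $A$ let $m=\int_Au^2$. Expand $\D(G(u))$ over $A$ and $A^c$, and use $1-m^p-(1-m)^p\ge cm(1-m)$. This gives
\begin{equation}\label{cut}
m(1-m)\le C\delta+C\,\D\big(G(u)1_A,G(u)1_{A^c}\big)^+ .
\end{equation}
For $A=\{G(u)<0\}$ the last term vanishes. Changing the sign of $G$ if necessary, we get $\int_{\{G(u)<0\}}u^2\le C\delta$.

\emph{Step 1: tightness.} Let $\mu=\sup_{y,r}r^{(\alpha-N)/2}\int_{B_r(y)}u^p$, and let $\mathcal M$ be the maximal operator. As in Hedberg \cite{He},
$$
I_\alpha*u^p\le C\inf_{r>0}\big(r^\alpha\mathcal M(u^p)+\mu r^{(\alpha-N)/2}\big)\le C\mu^{2-q}\mathcal M(u^p)^{q-1}.
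$$
Hence $c\le\D(u^p)\le C\mu^{2-q}$. By \eqref{group} we may assume that $\int_{B_1}u^p\ge c$.

For $k\in\mathbb N$ let $A_k=\{|x|\le k,\ u\le k\}$. Along a subsequence $m_k=\lim_n\int_{A_k}u_n^2$ exists for all $k$. Its increasing limit $m_*$ is positive, since $\int_{\{u>k\}}u^p\le k^{p-2}$. We have $I_\alpha*(u^p1_{A_k})\le C_k\jb x^{\alpha-N}\in L^\infty\cap L^{q'}$. Therefore $\D(u^p1_{A_k},u^p1_{A_j^c})\to0$ as $j\to\infty$, uniformly in $n$. Now \eqref{cut} gives $m_k(1-m_k)\le C(m_*-m_k)^{p/2}$, and so $m_*=1$.

\emph{Step 2: decay.} Given a small $\tau>0$, fix $k$ such that $\int_{A_k^c}u^2\le\tau$ for large $n$. Let $w=K\jb x^{-N}$, with $K$ so large that $w\ge k$ on $B_k$ and $C_k\le\tau^{p-1}K^{2-p}$. The function $z=u1_{\{u\le w\}\setminus A_k}$ satisfies $z\le w$ and $\|z\|_2^2\le\tau$. By H\"older's inequality, for every $r>0$,
\begin{align*}
\int_{|x-y|<\jb x/2}I_\alpha(x-y)z^p(y)\,dy&\le C\big(w(x)^pr^\alpha+\tau^{p/2}r^{(\alpha-N)/2}\big),\\
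\int z^p&\le C\big(\tau^{p/2}r^{(N-\alpha)/2}+K^pr^{-\alpha}\big).
\end{align*}
Choose $r^N=\tau/w(x)^2$ in the first line and $r^N=K^2/\tau$ in the second. Since $w^{2-p}=K^{2-p}\jb x^{\alpha-N}$, we obtain
$$
I_\alpha*(u^p1_{\{u\le w\}})\le C\tau^{p-1}w^{2-p},\qquad C=C(N,\alpha).
$$
For $A=\{u>w\}\subset A_k^c$ we have $m\le\tau$, and the last term in \eqref{cut} is at most $C\tau^{p-1}m$. If $\tau$ is small, then $m\le C\delta$. We put $E=A\cup\{G(u)<0\}$.

\emph{Step 3: symmetry of the limit} (compare \cite{BG}). The functions $\rho_n=G_n(u_n)1_{E_n^c}$ satisfy $0\le\rho_n\le K^p\jb x^{-N-\alpha}$. Along a subsequence they converge weakly-$*$ to some $\rho$. As $\alpha>1$, we have $\Psi_n\to I_\alpha*\rho$ in $C^1_{\rm loc}$. In particular $\D(\rho)=\lim S(G_n)>0$.

For every $r$,
$$
\int_{B_r}\rho^*=\sup_{|A|=|B_r|}\int_A\rho\le\liminf\int_{B_r}\rho_n^*.
$$
Since $I_\alpha*\rho^*$ is radially decreasing, it follows that $\D(\rho^*)\le\liminf\D(\rho^*,\rho_n^*)$. By \eqref{rearr}, $\D(\rho_n^*)\le S(G_n)$, so the Cauchy--Schwarz inequality gives $\D(\rho^*)\le\D(\rho)$. By the strict Riesz rearrangement inequality \cite[Theorem 3.9]{LL}, $\rho$ is a translate of $\rho^*$. After a fixed translation, which only changes $K$, we have $x\cdot\nabla(I_\alpha*\rho)\le0$. This proves \eqref{star} on bounded sets.

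Finally, the bound on $\rho_n$ gives, as $|x|\to\infty$ and uniformly in $n$,
$$
\Psi_n=\|\rho_n\|_1I_\alpha+o(|x|^{\alpha-N}),\qquad\nabla\Psi_n=\|\rho_n\|_1\nabla I_\alpha+o(|x|^{\alpha-N-1}).
$$
So \eqref{star} holds outside a large ball as well.
\end{proof}

\begin{lemma}\label{stab}
Under the hypotheses of Lemma \ref{shape}, suppose also that $u_n\in H^1\cap L^\infty$ and that, for some $\nu_n,\Lambda_n>0$,
$$
-\nu_n\Delta u_n+u_n\ge\Lambda_n(I_\alpha*G_n(u_n))G_n'(u_n),\qquad\nu_n\|\nabla u_n\|_2^2\le\delta_n,\qquad1\le p\Lambda_nS(G_n)\le C .
$$
Then $p\Lambda_nS(G_n)=1+o(\sqrt{\delta_n})$.
\end{lemma}

\begin{proof}
The transformations \eqref{group} preserve these hypotheses, with $\nu_n/r^2$ in place of $\nu_n$. So we may use the conclusions of Lemma \ref{shape}. Drop $n$, and write $S=S(G)$ and $\Phi=I_\alpha*G(u)=\Psi+\Theta$. Let $\ell=2N/(N+\alpha-2)$, so that $\ell<N$ and $p\ell>2$. By the HLS inequality,
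\begin{equation}\label{Theta}
\|\Theta\|_{q'}+\|\nabla\Theta\|_{\ell'}\le C\delta^{p/2},\qquad\text{and}\qquad\delta\le\delta^{p/2}=o(\sqrt\delta).
\end{equation}

\emph{Step 1: a solution below $u$.} Put $\Pi(t)=((t-K)^+)^{p\ell}$. Keeping $\Phi$ fixed, let $v$ minimize
$$
\int\Big(\frac\nu2|\nabla v|^2+\frac12v^2+\Pi(v)-\Lambda\Phi G(v)\Big)\qquad\text{over }\{v\in H^1:0\le v\le u\}.
$$
A minimizer exists by dominated convergence. The two obstacles are a subsolution and a supersolution of
\begin{equation}\label{veq}
-\nu\Delta v+v+\Pi'(v)=\Lambda\Phi G'(v).
\end{equation}
Hence $v$ solves \eqref{veq}, by the local argument of \cite[Chapter I, Theorem 2.4]{St}.

Let $m=\int(u^2-v^2)$ and $\xi=G(u)-G(v)$. Since $\{u>K\}\subset E$, \eqref{star} and \eqref{Theta} give $\int_{\{u>K\}}|\Phi|u^p\le C\delta$. Comparing $v$ with $\min\{u,K\}$, we get
\begin{equation}\label{up}
\frac\nu2\|\nabla v\|_2^2+\int\Pi(v)+\Lambda\int\Phi\xi\le\frac m2+C\delta .
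\end{equation}
On the other hand, the Cauchy--Schwarz inequality for $\D$ gives $\int\Phi G(z)\le S\|z\|_2^p$ for all $z\ge0$. With $z=v$ this yields
$$
\Lambda\int\Phi\xi\ge\Lambda S\big(1-\delta-(1-m)^{p/2}\big)\ge\frac m2+cm^2-C\delta .
$$
Together with \eqref{up}, this gives
\begin{equation}\label{small}
\nu\|\nabla v\|_2^2+\int\Pi(v)+m^2\le C\delta .
\end{equation}
Taking instead $z=v$ on $\{\xi<0\}$ and $z=u$ elsewhere, we get $\int\Phi\xi^-\le S\delta$. In view of \eqref{Theta}, \eqref{up} and \eqref{small},
\begin{equation}\label{xi}
\Lambda\int\Psi\xi\le\frac m2+C\delta^{p/2},\qquad\int\Psi\xi^-\le C\delta^{p/2},\qquad\int\Psi\xi^+\le C\sqrt\delta .
\end{equation}

\emph{Step 2: the Poho\v zaev identity for $v$.} Let $X=\zeta(\delta^{1/N}x)\,x$, where $\zeta\in C_c^\infty(B_2)$ and $\zeta=1$ on $B_1$. We have $\Phi\in C^1$ and $v\in W^{2,s}_{\rm loc}$ for all $s<\infty$, so we may multiply \eqref{veq} by $X\cdot\nabla v$. The derivative of $X$ is bounded, and $\int_{|x|>\delta^{-1/N}}u^2\le C\delta$. Using \eqref{small}, we find
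$$
\frac N2(1-m)+O(\delta)=\Lambda\int G(v)\operatorname{div}(\Phi X).
$$
By \eqref{small}, $\int_Ev^{p\ell}\le C\delta$. With the decay outside $E$, this gives $\|XG(v)\|_\ell\le C+C\delta^{1/\ell-1/N}\le C$. So $\Theta$ contributes $O(\delta^{p/2})$ to the right side, by \eqref{Theta}. In the remaining term, replacing $X$ by $x$ costs at most $C\int_{|x|>\delta^{-1/N}}u^p\Psi\le C\delta^{p/2}$. Thus
$$
\frac N2(1-m)=\Lambda\int(G(u)-\xi)(N\Psi+x\cdot\nabla\Psi)+O(\delta^{p/2}).
$$
For $\rho=G(u)1_{E^c}$, symmetrizing the kernel gives
$$
\int\rho\,(N\Psi+x\cdot\nabla\Psi)=\frac{Np}2\D(\rho)=\frac{Np}2S+O(\delta^{p/2}).
$$
The part $G(u)1_E$ contributes $O(\delta^{p/2})$. Therefore
$$
\frac N2(p\Lambda S-1)=N\Big(\Lambda\int\Psi\xi-\frac m2\Big)+\Lambda\int\xi\,x\cdot\nabla\Psi+O(\delta^{p/2}).
$$
By \eqref{star}, the last integral is at most $o(1)\int\Psi\xi^++C\int\Psi\xi^-$. So \eqref{xi} bounds the right side above by $o(\sqrt\delta)$.
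\end{proof}

We return to \eqref{P}. If $s>0$ and $f(s)=0$, then $f1_{[0,s]}$ is continuous. Testing with $u^-$ and $(u-s)^+$ shows that critical points of $\I_\lambda$ or $\I_\lambda^\infty$ for this nonlinearity satisfy $0\le u\le s$. They are therefore critical points for $f$ itself.

Suppose that condition (ii) of Theorem \ref{t1} fails. Then $f$ has zeros $s_k$ which decrease strictly to $\inf\{t>0:F(t)\ne0\}$. The functions $f_k=f1_{[0,s_k]}$ satisfy (F1)--(F3). Write $F_k$ for their primitives and $m_k^\infty$ for their limit levels. By (F2) and continuity,
$$
0<\kappa_k:=\sup_{t>0}|F_k(t)|/t^p\to0.
$$
Put $S_k=\kappa_k^2S(F_k/\kappa_k)$, and define $M_k\to\infty$ and $d_k$ by
$$
pS_kM_k^{p-1}=1,\qquad d_k=\tfrac12\big(1-\tfrac1p\big)M_k .
$$

\begin{lemma}\label{asym}
$m_k^\infty\le(1+o(1))d_k$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Choose $u$ with compact support, $0\le u\le s_k$ and $\D(F_k(u))/\|u\|_2^{2p}\ge(1-\frac1k)S_k$. One of the restrictions of $u$ to $\{\pm F_k(u)>0\}$ has at least the same quotient. By \eqref{rearr} and Riesz's rearrangement inequality we may take $u$ radial and nonincreasing. By dilation we may take $\|u\|_2^2=M_k$.

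Let $v(r)=\sup_{\varrho\le r}u(\varrho)e^{\varrho-r}$. Then $u\le v\le s_1$, $0\le-v'\le v$, and $v'=-v$ a.e.\ on $\{v>u\}$. So both $\|\nabla v\|_2^2$ and $\int_{\{v>u\}}v^2$ are at most
$$
-\int vv'=\frac{N-1}2\int\frac{v^2}{|x|}\le\tau\|v\|_2^2+C_\tau\qquad(\tau>0).
$$
As $\|v\|_2^2\le M_k+\int_{\{v>u\}}v^2$, both are $o(M_k)$. It follows that $\|F_k(v)-F_k(u)\|_q=o(\kappa_kM_k^{p/2})$, and hence $\D(F_k(v))=(1+o(1))M_k/p$. The maximum of $t^N-t^{N+\alpha}/p$ is $1-1/p$, so \eqref{mp} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume (ii). The equation is unchanged by $f\mapsto-f$, so let $f\ge0$ on $[0,s_0]$. Let $s\in[s_0,\infty]$ be maximal with $f\ge0$ on $[0,s)$, and apply Theorem \ref{t2} to $f1_{[0,s)}$.

From now on suppose that (ii) fails. Under (iii), $Q(u)\ge c\|u\|^2-C$ whenever $0\le u\le s_1$. So \eqref{apriori} holds for $f_1$, and Lemma \ref{level} gives a solution.

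Finally let $\alpha>1$, and suppose that there is no nontrivial nonnegative solution. We work with the functionals defined by $f_k$. By (V1),
\begin{equation}\label{well}
\int(1-V)u^2\le\tau\|u\|_2^2+C_\tau\qquad\text{for }0\le u\le s_1,\ \tau>0 .
\end{equation}
If $\|u\|^2=M_k$, then \eqref{well} gives $\|\min\{u^+,s_k\}\|_2^2\le(1+o(1))M_k$. Hence $\I(u)\ge a_k$, where $a_k=(1-o(1))d_k$. By Lemmas \ref{level}(i) and \ref{asym}, Lemma \ref{alt} applies with some $b_k$ such that $a_k<b_k<m_k^\infty\le(1+o(1))d_k$.

Fix a small $\eta>0$, and take $M_0=M_k$ and $M=(1+\eta)M_k$. Case (A) would give a solution by Lemma \ref{split}, so (B) holds. By \eqref{dec} and \eqref{well}, the corresponding profiles satisfy, as $k\to\infty$,
$$
\sum_{j\ge0}\|w^j\|_{H^1}^2\le(1+\eta+o(1))M_k,\qquad
\sum_{j\ge0}\D(F_k(w^j))\ge M-2b_k\ge\Big(\frac1p+\eta-o(1)\Big)M_k .
$$
Fix $k=k(\eta)$ so large that both terms $o(1)$ are at most $\eta^2$. Then some nonzero profile $w$ satisfies
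\begin{equation}\label{chain}
\frac{1+(p-1)\eta-C\eta^2}p\le\frac{\D(F_k(w))}{\|w\|_{H^1}^2}\le\frac{\D(F_k(w))}{\|w\|_2^2}\le S_k\|w\|_2^{2p-2}\le\frac{1+(p-1)\eta+C\eta^2}p,
\end{equation}
where $C=C(p)$. Since $V\le1$ and $w\ge0$, we also have $-\Delta w+w\ge\lambda(I_\alpha*F_k(w))f_k(w)$.

Put $R^N=\|w\|_2^2$, $u=w(R\,\cdot)$, $G=F_k/\kappa_k$, $\nu=R^{-2}$ and $\Lambda=\lambda\kappa_k^2R^\alpha$. By \eqref{chain}, the hypotheses of Lemma \ref{stab} hold along any sequence $\eta\to0$, with $\delta=C\eta^2$. The lemma gives $p\Lambda S(G)=1+o(\eta)$. But
$$
p\Lambda S(G)=\lambda pS_k\|w\|_2^{2p-2}\ge1+(p-1)\eta-C\eta^2,
$$
a contradiction.
\end{proof}

\section{Least energy solutions for \eqref{P} and their nonexistence}

\begin{proof}[Proof of Theorem \ref{t3}]
The rescaling of Section 2 turns (V4) into the same condition with $\ep=1$. For small $c_0>0$, the bounded function $U=\min\{\alpha V-\nabla V\cdot x,c_0\}$ equals $c_0$ outside a ball. Hardy's inequality is strict, so
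$$
Q_0(u):=(2+\alpha)\|\nabla u\|_2^2+\int Uu^2>0\qquad\text{for }u\ne0.
$$
The form $Q_0$ is a compact perturbation of a coercive form, and is therefore coercive. Since $Q\ge Q_0$, \eqref{Q} gives \eqref{apriori}, and Lemma \ref{level} applies.
\end{proof}

The rest of the section proves Theorem \ref{t4}. Radial functions are identified with their profiles.

\begin{lemma}\label{pot}
For $\theta>1$ there is a potential $V_0$ with the properties listed in Theorem \ref{t4}, and with limit $1$, such that the following holds for each $V=V_0(\ep\,\cdot)$, $\ep\in(0,1]$. There is a radial $h\in C_c^\infty$, $h\ge0$, for which $v=(-\Delta+V)^{-1}h$ satisfies
$$
v'<0\ \text{ on }(0,\infty),\qquad v''(0)<0,\qquad Q(v)<0 .
$$
\end{lemma}

\begin{proof}
Let $g$ be smooth, with $0\le g\le1$, support in $[1,L+1]$, and $g=1$ on $[2,L]$. Put $W(r)=\exp(-\theta\alpha\int_r^\infty g(s)s^{-1}ds)$. Then $0\le rW'\le\theta\alpha W$, and $\int_{B_L}(\alpha W-\nabla W\cdot x)<0$ for large $L$. Choose a radial nonincreasing $\zeta\in C_c^\infty$ with $\int(\alpha W-\nabla W\cdot x)\zeta^2<0$.

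Let $z\in H^1$ solve $-\ep^2\Delta z+Wz=W\zeta$. It minimizes $\ep^2\|\nabla z\|_2^2+\int W(z-\zeta)^2$, so this quantity is at most $\ep^2\|\nabla\zeta\|_2^2$. Hence there is $\ep_1>0$ such that
$$
(2+\alpha)\ep^2\|\nabla z\|_2^2+\int(\alpha W-\nabla W\cdot x)z^2<0\qquad\text{for }\ep\le\ep_1.
$$
The strong maximum principle gives $z<\zeta(0)$, and so $z''(0)<0$. The function $y=r^{N-1}z'$ vanishes at $0$ and at $\infty$, and
$$
\ep^2\big(r^{1-N}y'/W\big)'-r^{1-N}y=-\zeta'\ge0.
$$
Thus $y<0$ on $(0,\infty)$. Take $V_0=W(\ep_1\cdot)$ and rescale.
\end{proof}

Fix such $V,h,v$. Call $f$ \emph{admissible on $[0,m]$}, where $m\ge2$, if it is Lipschitz, $f(t)=(t-1)^+$ on $[0,2]$, and $0<f(t)\le t^{\alpha/N}$ on $(1,m]$. All nonlinearities are extended as odd functions. We fix an admissible $f$, and shall extend it so as to create a solution of very negative energy.

We first describe the trial potentials. Let $h$ be supported in $B_{r_h}$. There are $r_0>r_h+1$ and $c_1>0$ such that $V=1$ on $[r_0,\infty)$ and the following holds. For every bounded radial probability density $\mu$ supported in $\overline B_{r_h}$, the potential $\psi=I_\alpha*\mu$ satisfies
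\begin{equation}\label{psi}
2c_1\le\jb r^{N-\alpha}\psi\le C\big(1+\|\mu\|_\infty^{1-\alpha/N}\big),\qquad -N+\frac\alpha2\le\frac{r\psi'}\psi\le-\frac{N-\alpha}2\quad(r\ge r_0).
\end{equation}
Consider $C^1$ functions $\phi$ such that
\begin{equation}\label{class}
c_1\le\jb r^{N-\alpha}\phi\le c_2,\qquad-N\phi\le r\phi'\le0\quad(r\ge r_0).
\end{equation}
Put $\mu_\phi(r)=\mathfrak a^2\int_r^\infty h|v'|\phi^{-1}ds$, where $\mathfrak a=\mathfrak a(\phi)>0$ makes $\mu_\phi$ a probability density on $\R^N$. Then $\|\mu_\phi\|_\infty\le Cc_2/c_1$. We fix $c_2$ so large that, for $\mu=\mu_\phi$, the first upper bound in \eqref{psi} is at most $c_2/2$. Note that $\mathfrak a$ lies between two positive constants.

Let $\bar\alpha=\frac12\min\{\alpha,1\}$. Since $N\ge3$, we can choose $a$ and $\gamma$ with
$$
N+1-\bar\alpha<1/a<\gamma<2N-2 .
$$
For a large parameter $M$, and $\phi$ satisfying \eqref{class} on $[0,R]$, set
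$$
R=M^a,\qquad r_1=(\log M)^2,\qquad\eta=e^{-M},\qquad\Phi=M\phi,\qquad A=M\mathfrak a,\qquad\beta=\eta\Phi(r_0).
$$
Then $R^{N+1-\bar\alpha}=o(M)$ and $\min_{[0,R]}\Phi\to\infty$. All estimates below hold for large $M$, with constants independent of $M$ and $\phi$.

Extend $f$ to a continuous function $f_M$ which is affine on $[m,m+\eta]$ and equal to $\eta$ on $[m+\eta,\infty)$. Let $F_M$ be its primitive. Define $w=v/v(R)$ on $[R,\infty)$, and continue it backwards to $r_0$ as a solution of
\begin{equation}\label{ode}
w''+\frac{N-1}rw'=w-\Phi f_M(w).
\end{equation}
Put $H=\frac12(w'^2-w^2)+\Phi F_M(w)$. By \eqref{class} and the asymptotics of the Bessel function $v$,
\begin{equation}\label{H}
rH'=-(N-1)w'^2+r\Phi'F_M(w)\le0,\qquad H(R)\sim\frac{N-1}{2R}.
\end{equation}
Let $r_*\ge r_0$ be minimal such that $|w|\le m+\eta$ on $(r_*,\infty)$. Let $\chi$ be the regular radial solution of $-\Delta\chi+V\chi=0$ with $\chi(0)=1$. Since $v\chi'-v'\chi>0$ at $r_0$, we may define $\tilde A$ and $B$ by
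\begin{equation}\label{match}
w=\tilde Av+B\chi+\beta,\qquad w'=\tilde Av'+B\chi'\qquad\text{at }r=r_0 .
\end{equation}

\begin{lemma}\label{bounds}
On $[r_*,R]$ we have $w'^2+\Phi F_M(w)\le C(R/r)^{2N-2}$. On $[r_0,r_*]$ the function $|w|$ is decreasing. Moreover $|B|\le CR^{N-1}$, and on $[r_0,R]$
$$
0\le F_M(w)\le C,\qquad|(F_M(w))'|\le C(R/r)^{N-1}.
$$
\end{lemma}

\begin{proof}
By \eqref{class} and \eqref{H}, $r^{2N-2}(H+\frac12(m+1)^2)$ is nondecreasing on $[r_*,R]$. This gives the first bound.

Suppose that $r_*>r_0$, say with $w(r_*)=m+\eta$. Then $w'(r_*)\le0$, and $\Delta w=w-\eta\Phi>0$ as long as $w\ge m+\eta$. So $w'<0$ on $[r_0,r_*)$. On this interval the equation is linear, and $|w|+|w'|\le e^{CR}=o(1/\eta)$. The bounds on $F_M(w)$ follow.

Finally, $r^{N-1}(vw'-v'w)$ is $O(R^{N-1})$ at $r_*$, and its derivative is $O(M\eta)$ on $[r_0,r_*]$. This bounds $B$.
\end{proof}

Write $(w,w')=\varrho(\sin\vartheta,\cos\vartheta)$, with $\varrho>0$, $\vartheta$ continuous and $\vartheta(R)\in(\pi/2,\pi)$.

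\begin{lemma}\label{osc}
{\rm(i)} $\vartheta(r_1)\to-\infty$ as $M\to\infty$, uniformly in $\phi$.

{\rm(ii)} If $w(r_1)=0$ and $\pm w'(r_1)<0$, then $\pm w(r_0)\ge M^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: proof of} (i). Let $c_0=(2N-2-\gamma)/4$, so that $0<c_0<\gamma/4$. Choose $t_1\in(1,2)$ such that $c_0tf(t)\ge\gamma F(t)$ for $|t|\le t_1$. Put $P=r^\gamma H+c_0r^{\gamma-1}ww'$. Wherever $r\ge r_1$ and $|w|\le t_1$,
\begin{align}
r^{1-\gamma}P'&=-c_0w'^2+\Big(c_0-\frac\gamma2\Big)w^2+c_0(\gamma-N)\frac{ww'}r+(\gamma\Phi+r\Phi')F(w)-c_0\Phi wf(w)\nonumber\\
&\le-\frac{c_0}2\varrho^2 .\label{Lyap}
\end{align}
By Lemma \ref{bounds} and continuity, $|w|\le t_1$ and $\varrho\le C$ on $[R/4,R]$. Where $|w|\le1$, \eqref{H} gives $w'^2\ge w^2+c/R$. So each subinterval of $[R/2,R]$ of length $C\log R$ contains a point with $|w|\ge1$, and $\int\varrho^2dr\ge c$ over it. Since $P(R)\ge-CR^{\gamma-1}$, we get
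\begin{equation}\label{Plow}
P\ge cR^\gamma/\log R\qquad\text{on }[R/4,R/2].
\end{equation}
On this interval
$$
\varrho^2\vartheta'=w'^2-ww''\ge2H-C/R\ge c/\log R,
$$
so $\vartheta$ increases there by at least $cR/\log R$. As $\vartheta$ crosses multiples of $\pi$ only upwards, (i) follows.

\emph{Step 2: $|w|>m$ somewhere in $[r_1,R]$.} Suppose not, and put $E=H/\Phi$. By \eqref{class} and \eqref{H},
\begin{equation}\label{E}
E'\le-\frac{N-2}{2r}\frac{w'^2}\Phi .
\end{equation}
Applying \eqref{ode} on an interval of length $\Phi(r_1)^{-1/2}$ gives $w'(r_1)^2\le C\Phi(r_1)$. So $E\le C$ on $[r_1,R]$.

Let $r_2=M^{a_1}$, where $0<a_1<a-1/\gamma$. If $|w|\le t_1$ on $[r_2,R]$, then \eqref{Lyap} and \eqref{Plow} give $cR^\gamma/\log R\le P(r_2)\le CMr_2^\gamma$, which is false. So $|w|>t_1$ at some point of $[r_2,R]$, and therefore $E\ge F(t_1)/2$ on $[r_1,r_2]$.

For $r\in[r_1,r_2]$ consider $s\mapsto w(r+s\Phi(r)^{-1/2})$ on $[0,1]$. As $M\to\infty$, every sequence of these functions has a subsequence converging in $C^1$ to a solution of
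$$
Z''+f(Z)=0,\qquad|Z|\le m,\qquad\tfrac12Z'^2+F(Z)\ge F(t_1)/2 .
$$
No such $Z$ is constant, because $f>0$ on $(1,m]$. Hence the mean of $w'^2/\Phi$ over $[r,r+\Phi(r)^{-1/2}]$ is at least $c$. Summing in \eqref{E} gives $E(r_1)\ge c\log(r_2/r_1)\to\infty$, a contradiction.

\emph{Step 3: proof of} (ii). Let $w(r_1)=0>w'(r_1)$; the other case is symmetric. Let $(r_-,r_+)$ be the component of $\{r>r_0:|w|<m\}$ containing $r_1$. By Step 2, $r_+<R$. On this interval put
$$
Y=\Phi\,(F(m)-F(w)),\qquad\tilde H=\tfrac12(w'^2+m^2-w^2)-Y .
$$
Since $f(m)>0$, we have $Y\ge c\Phi\,(m-|w|)\ge4(m^2-w^2)$. So $w'^2\ge2\tilde H+\frac74Y$, and
$$
r\tilde H'\le-(N-1)w'^2+NY\le-(2N-2)\tilde H-\tfrac12Y .
$$
As $\tilde H(r_+)\ge0$, the function $\tilde H$ is nonnegative and nonincreasing on $[r_-,r_+]$. Then $w'^2\ge c\Phi\,(m-|w|)$. It follows that $r_+-r_-\le1$ and that $w$ decreases from $m$ to $-m$ on this interval.

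If $\tilde H(r_-)\le1$, then $w'^2\le CM$ on the interval. So $|w|\le1$, and hence $Y\ge1$, on a subinterval of length $cM^{-1/2}$. In either case
$$
\tfrac12w'(r_-)^2=\tilde H(r_-)\ge cM^{-1/2}/r_1\ge1/M .
$$
While $|w|\le m+1$ we have $|\Delta w|\le CM$. Therefore $w$ exceeds $m+\eta$ within distance $C\eta\sqrt M$ to the left of $r_-$. Thus $r_*\ge r_1-2$ and $w(r_*)>0$. On $[r_0,r_*]$ we have $w'\le0$ and $w''\ge w/4$, so $w(r_0)\ge\cosh((r_*-r_0)/2)\ge M^2$.
\end{proof}

We shall use the continuation form of Schauder's theorem \cite{Bw}. Let $\mathcal C$ be a nonempty closed convex subset of a Banach space, and let $T:[M_1,M_2]\times\mathcal C\to\mathcal C$ be continuous with relatively compact image. Then $\{(M,\phi):T(M,\phi)=\phi\}$ contains a connected set meeting both $\{M=M_1\}$ and $\{M=M_2\}$.

\begin{lemma}\label{ext}
For every $L>0$, $f$ has an admissible extension to some $[0,\tilde m]$ with $\tilde m>m+1$, for which $\I$ has a critical point $u$ with $\|u\|_\infty=\tilde m$ and $\I(u)<-L$.
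\end{lemma}

\begin{proof}
\emph{Step 1: a fixed point problem.} Put $u=Av+B\chi+\beta$ on $[0,r_0]$, and $u=w$ on $(r_0,\infty)$. Define
$$
\sigma=F_M(w)\ \ \text{for }r\ge r_0,\qquad
\sigma(r)=F_M(w(r_0))-\int_r^{r_0}\frac{ABh\chi'+\beta Vu'}\Phi\,ds\ \ \text{for }r<r_0 .
$$
Then $\sigma$ is supported in $\overline B_R$. By Lemma \ref{bounds}, $|\nabla\sigma|\le C(R/\jb x)^{N-1}$, $|\sigma|\le CR^{N-1}$ in $B_{r_0}$, and $|\sigma|\le C$ outside $B_{r_0}$. We claim that
\begin{equation}\label{sig}
|I_\alpha*\sigma|+\jb x|\nabla(I_\alpha*\sigma)|\le CR^{N+1-\bar\alpha}\jb x^{\alpha-N}=o(M)\jb x^{\alpha-N}.
\end{equation}
The first term is at most $CR^N\jb x^{\alpha-N}$. For the gradient, cut the kernel smoothly near $|x-y|=1$. In the near part put the derivative on $\sigma$. This gives $C(R/\jb x)^{N-1}$, and only for $|x|\le R+1$. In the other part, the region $|x-y|\ge|x|/2$ gives $CR^N\jb x^{\alpha-N-1}$. The remaining region gives $CR^{N-1}$ if $|x|\le2r_0$, $C|x|^{\alpha-\bar\alpha}$ if $2r_0<|x|\le2R$, and nothing otherwise. This proves \eqref{sig}.

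Take $M_1$ large and $M_2>M_1$. Let $\mathcal C$ be the set of $\phi\in C^1([0,M_2^a])$ satisfying \eqref{class}. By \eqref{psi} and \eqref{sig},
$$
T(M,\phi)=I_\alpha*(\mu_\phi+\sigma/M)
$$
maps $[M_1,M_2]\times\mathcal C$ into $\mathcal C$. The densities $\mu_\phi+\sigma/M$ are uniformly Lipschitz, have a common compact support, and depend continuously on $(M,\phi)$ in the sup norm. So $T$ is continuous with relatively compact image, and we obtain a connected set of fixed points.

\emph{Step 2: matching.} For $M=M_1$, \eqref{ode} bounds $|\vartheta(r_1)|$ independently of $\phi$ and $M_2$. By Lemma \ref{osc}(i), if $M_2$ is large, then $\vartheta(r_1)$ covers an interval of length greater than $2\pi$ along the connected set. By Lemma \ref{osc}(ii) and \eqref{match}, the continuous function $\tilde A-A$ takes both signs there. Choose a fixed point with $\tilde A=A$.

Then $u\in C^1$, and $-\Delta u+Vu=Ah+\beta V$ in $B_{r_0}$. Since $B=o(M)$, we have $u'\le-cMr$ on $[0,r_0]$ and $u(r_0)\ge cM$. By Lemma \ref{bounds}, $|u|\le u(r_0)$ outside $B_{r_0}$. Put $\tilde m=u(0)$ and define
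$$
f=f_M\ \text{ on }[0,u(r_0)],\qquad f(u(r))=\frac{Ah(r)+\beta V(r)}{\Phi(r)}\ \text{ for }0\le r\le r_0 .
$$
Both formulas give $\eta$ at $u(r_0)$. Integration gives $F(u)=M\mu_\phi+\sigma$. So $\Phi=I_\alpha*F(u)$ on $B_R$, while $f(u)=0$ outside $B_R$. Hence $u$ solves the equation.

The new values of $f$ are positive. They are at most $f(m)$ on $[m,u(r_0)]$, and at most $C\le t^{\alpha/N}$ for $t\ge u(r_0)$. The field $\nabla F(u)=(Ah+\beta V)\Phi^{-1}\nabla u$ is Lipschitz in $B_{r_0}$, so $\Phi'(r)=O(r)$ at $0$. Also $h'$ and $V'$ are $O(r)$, and $|u'|\ge cMr$. Therefore $f$ is Lipschitz, and so admissible.

\emph{Step 3: the energy.} Let $M_1\to\infty$. Then $r_*\to\infty$, since otherwise Lemma \ref{bounds} and the linear equation on $[r_0,r_*]$ would give $w(r_0)=O(R^{N-1})$ along a subsequence. Let $z=u-Av$, so that $|z|\le CM$. The function $-\Delta z+Vz$ is $O(M\eta)$ in $B_{r_*}$ and zero outside $B_R$. In between it is $O(M)$, and there $|z|\le m+1+Av$. Testing with $z$, we get
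$$
\|z\|^2\le1+CMR^N+CM^2\int_{|x|>r_*}v=o(M^2).
$$
By \eqref{Q}, $2(N+\alpha)\I(u)=Q(u)=A^2Q(v)+o(M^2)\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Take $V_0$ from Lemma \ref{pot}. Let $\{\ep_j\}$ contain each rational number of $(0,1]$ infinitely often. Start with $f(t)=(t-1)^+$ on $[0,2]$. At step $j$, apply Lemma \ref{ext} with $V=V_0(\ep_j\cdot)$ and $L=j$. Later extensions do not affect the solutions already found.

The result is an odd continuous $f$ on $\R$ which vanishes on $[-1,1]$ and satisfies $0<f(t)\le t^{\alpha/N}$ for $t>1$. So (F1)--(F3) hold. In the original variables, step $j$ gives an element of $\mathcal K^{\ep_j}$ with energy less than $-j\ep_j^N$. This proves the theorem.
\end{proof}

\end{document}
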